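\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\oD}{\overline{\mathbb D}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Jac}{Jac}

\title[Composition operators on the polydisc]{Composition operators with analytic or rational symbols on polydiscs of any dimension}
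\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the bounded and the compact composition operators between weighted Bergman spaces of the polydisc, in every dimension and for all weights, when the symbol is rational or holomorphic across the boundary. The criterion consists of finitely many inequalities between orders of vanishing. It shows that the admissible weights form a convex rational polygon, which can be computed when the symbol is rational with algebraic coefficients. Smoothness cannot replace analyticity. For $d\geq 6$ and every $\beta<d-3$, the full Taylor series of a smooth symbol at its contact points does not determine boundedness on $A^2_\beta(\DD^d)$. The same is true on $H^2(\DD^d)$ and $A^2(\DD^d)$ for every $d\geq4$.
\end{abstract}
\maketitle

\section{Introduction}

A holomorphic self-map $\phi$ of a domain in $\CC^d$ acts on holomorphic functions by $C_\phi f=f\circ\phi$. The basic problem about this operator is to tell from $\phi$ whether it is bounded on a given space. On the Hardy and weighted Bergman spaces of the disc it always is, by Littlewood's theorem. On the ball it need not be, but Wogen \cite{Wo} found a criterion for smooth symbols, which uses two derivatives at the points where $\phi$ reaches the boundary.

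On the polydisc, such a criterion has been sought since the work of Koo, Stessin and Zhu \cite{KSZ} and of Bayart \cite{Ba11}, who settled the case of affine symbols. For smooth symbols, first derivatives decide the question on the bidisc and on $A^2(\DD^3)$ \cite{Ba11,Ko}, and second derivatives decide it on $H^2(\DD^3)$ \cite{Ba26}. Dorval \cite{Do} recently proved that first derivatives suffice on $A^2_\beta(\DD^d)$ whenever $\beta\geq d-3$. Below this weight, Bayart and Dorval \cite{BD} showed that no fixed number of derivatives works for all weights, even on the tridisc. For $d\geq4$ and $\beta<d-3$, a range which contains $A^2(\DD^4)$, we know of no criterion for general polynomial symbols, apart from volume estimates to be checked on all Carleson boxes. For rational symbols with boundary singularities there are partial results on the bidisc \cite{Be25,Be26}.

We solve the problem in every dimension, and for all weights $\beta_1,\beta_2>-1$, for the symbols which are quotients of functions holomorphic across the boundary. These include all polynomial and all rational self-maps. We test $\phi$ on \emph{probes}, which are analytic families of small pieces of $\DD^d$ sent by $\phi$ into shrinking boxes. The orders of vanishing of a probe give two numbers $\kappa_1,\kappa_2$, affine in the weights. Our main result, Theorem \ref{thm:main}, states that $C_\phi:A^2_{\beta_1}(\DD^d)\to A^2_{\beta_2}(\DD^d)$ is bounded exactly when these numbers are always nonnegative and never both zero, and is compact exactly when they are always positive. Moreover finitely many probes, the same for all weights, are enough. We obtain the following consequences and complements.

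\begin{itemize}
\item \emph{A rational polygon} (Corollary \ref{cor:polygon}): the pairs $(\beta_1,\beta_2)$ for which $C_\phi$ is bounded are the solutions of finitely many linear inequalities with integer coefficients. Compactness can be read from the same polygon.
\item \emph{A finite criterion in each degree} (Theorem \ref{thm:algorithm}): for rational symbols of given degree, boundedness is equivalent to a finite Boolean combination of polynomial inequalities in the coefficients, which an algorithm produces.
\item \emph{No criterion by derivatives below $d-3$} (Theorem \ref{thm:smooth}): for $d\geq6$ and $-1\leq\beta<d-3$, there are two $\cC^\infty$ symbols with the same contact points and the same Taylor series there, only one of which induces a bounded operator on $A^2_\beta(\DD^d)$. With \cite{Do}, this answers \cite[Question 4.3]{BD} for $d\geq6$. Such pairs also exist on $H^2(\DD^d)$ and $A^2(\DD^d)$ for all $d\geq4$, so the theorems of \cite{Ba26,Ko} on the tridisc have no analogue in higher dimension.
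\item \emph{The critical weights} (Theorem \ref{thm:poly}): for $d\geq6$, the finite values of $\inf\{\beta>-1:\ C_\phi\text{ is bounded on }A^2_\beta(\DD^d)\}$ for polynomial $\phi$ are exactly the rational numbers of $[-1,d-3]$.
\end{itemize}

Theorem \ref{thm:main} does not cover the Hardy space, whose Carleson measures are not described by boxes. Its finite family of probes comes from a resolution of singularities, and we make no claim about the efficiency of the algorithm. Example \ref{ex:lct} shows that something of this kind is unavoidable, since the computation of real log canonical thresholds is a special case of the problem.

The tools come from real geometry. Resolution has been used to study integrals since \cite{At,Va}, and preparation theorems were applied to volumes in families in \cite{CLR,CM}. See \cite{GHS} for related work on images of measures under analytic maps. In Section \ref{sec:taylor}, the use of repeated components follows \cite{Ko,BD}, and the first construction rests on the phenomenon behind Varchenko's example \cite{Va} of an unstable real singularity.

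\section{Preliminary results}

\subsection{Notations}
We write $e=(1,\dots,1)$ and $\rho(z)=\prod_k(1-|z_k|^2)$. For $\beta>-1$, $V_\beta$ is the probability measure on $\DD^d$ with density proportional to $\rho^\beta$, and $A^2_\beta(\DD^d)$ is the space of holomorphic functions in $L^2(V_\beta)$. We put $A^2=A^2_0$ and $A^2_{-1}=H^2$. Normalized Lebesgue measure on $\TT^d$ is $\sigma_d$. The signs $\lesssim$ and $\simeq$ denote comparisons up to multiplicative constants. For $\eta\in\TT^d$ and $\delta\in(0,\infty)^d$, let
$$S(\eta,\delta)=\{z\in\DD^d:\ |z_j-\eta_j|<\delta_j,\ 1\leq j\leq d\}.$$
For $m\in\ZZ_+^d$ we write $t^m=(t^{m_1},\dots,t^{m_d})$ and $|m|=\sum m_j$. The \emph{contact set} of a symbol $\phi$ continuous on $\oD^d$ is $\phi^{-1}(\partial\DD^d)$.

We denote by $\mathcal A_d$ the set of holomorphic self-maps of $\DD^d$ with components $\phi_j=f_j/g_j$, where $f_j,g_j$ are holomorphic near $\oD^d$ and $g_j$ has no zero in $\DD^d$. Zeros on the boundary are allowed.

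\subsection{Carleson boxes}
Given $\phi$ and $\beta_1,\beta_2>-1$, set
$$\cM(\eta,\delta)=\frac{V_{\beta_2}(\phi^{-1}(S(\eta,\delta)))}{(\delta_1\cdots\delta_d)^{2+\beta_1}}.$$
The next lemma is due to Hastings \cite{Ha} and Jafari \cite{Ja}.

\begin{lemma}\label{lem:carleson}
The operator $C_\phi:A^2_{\beta_1}(\DD^d)\to A^2_{\beta_2}(\DD^d)$ is bounded if and only if $\cM$ is bounded on $\TT^d\times(0,2]^d$, or equivalently on $\TT^d\times(0,\infty)^d$. If it is compact, then $\cM\to0$ uniformly as $\min_j\delta_j\to0$.
\end{lemma}

Necessity is proved by testing on reproducing kernels. For symbols continuous on $\oD^d$ it remains valid on $H^2(\DD^d)$, with $\sigma_d$ and closed boxes.

\subsection{Geometric lemmas}
\emph{Definable} means globally subanalytic. Every $\phi\in\mathcal A_d$ is definable on $\DD^d$. Besides cell decomposition and stability under first-order constructions, we use three standard facts \cite{DM}. The discrete members of a definable family of sets are finite, of uniformly bounded cardinality. A definable family of nonempty sets has a definable section. If $b:(0,t_0)\to\RR^n$ is bounded and definable, then $t\mapsto b(t^N)$ extends analytically to $0$ for some integer $N\geq1$.

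The following is the preparation theorem of Parusi\'nski \cite{Pa} and Lion--Rolin \cite{LR}, in the form of \cite[Theorem 2.1]{DS} (see also \cite{NV}), combined with cell decomposition. We write $x=(x',x_n)$.

\begin{lemma}\label{lem:prep}
Let $X\subset\RR^n$ be bounded and definable, and let $h_1,\dots,h_r$ be positive definable functions on $X$. Then $X$ is a finite disjoint union of graphs $\{x'\in B,\ x_n=\theta(x')\}$ and of bands
$$\{x'\in B,\ f(x')<\pm(x_n-\theta(x'))<g(x')\},\qquad 0\leq f<g,$$
such that on each band $h_i(x)\simeq c_i(x')|x_n-\theta(x')|^{q_i}$ with $q_i\in\QQ$. All these sets and functions are definable. They can be taken semialgebraic if $X$ and the $h_i$ are.
\end{lemma}

We also need Hironaka's theorem; see \cite[Theorem 1.10]{BM}.

\begin{lemma}\label{lem:resolution}
Let $F_1,\dots,F_r$ be real-analytic and not identically zero on a connected neighbourhood of a compact set $K\subset\RR^n$. There is a proper analytic map $\pi$ from a real-analytic manifold to a neighbourhood of $K$, which is a diffeomorphism over $\{F_1\cdots F_r\neq0\}$, with the following property. Every point of the manifold is the centre of a chart in which each $F_i\circ\pi$, and the Jacobian $\Jac\pi$, is a monomial times a nonvanishing analytic function.
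\end{lemma}

\subsection{Monomial cells}

\begin{definition}
A \emph{monomial cell} is a bounded subset of $\RR^n$ given by $n$ successive conditions. The $i$-th one is either $x_i=\theta_i$, or
$$f_i<y_i<g_i,\qquad\text{where } y_i=\pm(x_i-\theta_i).$$
In the second case $i$ is called a \emph{band index}. Here $\theta_i,f_i,g_i$ are definable functions of $x_1,\dots,x_{i-1}$. We require that $g_i\geq2f_i$, that $g_i$ be comparable to a monomial with rational exponents in the preceding variables $y_l$, and that $f_i$ be either zero or comparable to such a monomial.
\end{definition}

\begin{lemma}\label{lem:cells}
In the setting of Lemma \ref{lem:prep}, $X$ is a finite disjoint union of monomial cells, on each of which every $h_i$ is comparable to a monomial in the $y_l$ with rational exponents. The semialgebraic version also holds.
\end{lemma}

\begin{proof}
Use induction on $n$ and Lemma \ref{lem:prep}. For a graph, apply the induction hypothesis to $B$ and the functions $h_i(x',\theta(x'))$. For a band, split $B$ according to whether $f=0$, $0<2f\leq g$ or $g<2f$. Over the third part $h_i\simeq c_if^{q_i}$, so we may replace $(\theta,f,g,c_i,q_i)$ by $(\theta\pm f,0,g-f,c_if^{q_i},0)$. Now apply the induction hypothesis to each part, with the functions $g$, $c_i$ and, if it is not zero, $f$.
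\end{proof}

On a monomial cell $A$, put $v_i(x)=-\log y_i$ for each band index $i$. The $i$-th condition says that $v_i(x)$ lies in the interval $(-\log g_i,-\log f_i)$. This interval has length at least $\log2$. Its endpoints are $\ell_i^-+O(1)$ and $\ell_i^++O(1)$, where $\ell_i^\pm$ are rational linear forms in the preceding coordinates $v_l(x)$, and $\ell_i^+=+\infty$ if $f_i=0$. We attach to $A$ the rational polyhedral cone
$$\cC_A=\{v:\ \ell_i^-(v)\leq v_i\leq\ell_i^+(v)\text{ for every band index }i\}.$$

\begin{lemma}\label{lem:cone}
\begin{enumerate}[(a)]
\item The distance from $v(x)$ to $\cC_A$ is bounded on $A$.
\item For every $R$ there is $R'$ with the following property. Let $v\in\cC_A$ and let $i$ be a band index. Suppose that $x_1,\dots,x_{i-1}$ satisfy the first $i-1$ conditions, and that $|v_l(x)-v_l|\leq R$ for the band indices $l<i$. Then the admissible values of $v_i(x)$ contain an interval of length $\log2$ inside $[v_i-R',v_i+R']$.
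\end{enumerate}
\end{lemma}

\begin{proof}
The point $v(x)$ satisfies the inequalities defining $\cC_A$ up to a bounded error, so (a) follows from Hoffman's bound \cite{Ho}. In (b), the admissible interval has length at least $\log2$, and its endpoints are within $O(1+R)$ of $\ell_i^-(v)$ and $\ell_i^+(v)$, between which $v_i$ lies.
\end{proof}

\subsection{Reduction to finitely many curves of boxes}\label{sec:curves}
Let $\phi\in\mathcal A_d$. Apply Lemma \ref{lem:cells} to the set
\begin{equation}\label{eq:X}
X=\{(\eta,\delta,z)\in\TT^d\times(0,2]^d\times\DD^d:\ \phi(z)\in S(\eta,\delta)\}\subset\RR^{3d}\times\RR^{2d}
\end{equation}
and to the functions $\rho(z)$ and $\delta_1\cdots\delta_d$. Write $b=(\eta,\delta)$. We keep only the cells whose last $2d$ indices are band indices, because the other cells have null sections over every $b$.

On such a cell $A$, write $v=(v',v'')$ with $v''\in\RR^{2d}$, and let $\Pi v=v'$. The vector $v'(x)$ depends only on $b$. We have $\rho\simeq e^{-L_1(v)}$ and $\delta_1\cdots\delta_d\simeq e^{-L_2(v)}$ for rational linear forms $L_1,L_2$. Let $L_0(v)$ be the sum of the coordinates of $v''$, and set
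$$L_A=L_0+\beta_2L_1-(2+\beta_1)L_2 .$$

\begin{proposition}\label{prop:curves}
\begin{enumerate}[(a)]
\item $C_\phi:A^2_{\beta_1}(\DD^d)\to A^2_{\beta_2}(\DD^d)$ is bounded if and only if, for each of these cells, $L_A\geq0$ on $\cC_A$ and $\Pi$ is injective on $\cC_A\cap\ker L_A$.
\item There are finitely many triples $(\eta,m,K)$, independent of the weights, where $\eta$ is a germ at $0$ of an analytic curve in $\TT^d$, $m\in\ZZ_+^d\setminus\{0\}$ and $K>0$, with the following property. Whenever $C_\phi$ is unbounded, $\cM(\eta(t),Kt^m)\to\infty$ as $t\to0^+$ for one of them.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a cell $A$, let $B$ be its projection on the variable $b$, and drop the subscript $A$ from $L$ and $\cC$. For $b\in B$, let $T_b$ be the set of values of $v''$ on the section of $A$ over $b$. The passage from the real coordinates of $z$ to the $y_i$ is triangular and consists of translations and reflections, so it preserves volume. Hence $\cM(b)$ is comparable to the sum, over the cells, of
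$$I(b)=\int_{T_b}e^{-L(v'(b),v'')}\,dv''.$$

Suppose that the condition in (a) holds, and let $\mathcal F=\cC\cap\ker L$. Since $\cC$ is finitely generated, each $v\in\cC$ is within distance $O(L(v))$ of $\mathcal F$. As $\Pi$ is injective on $\mathcal F$, it is injective on its span $\mathcal F-\mathcal F$. Therefore
$$|v-\tilde v|\lesssim|\Pi(v-\tilde v)|+L(v)+L(\tilde v)\qquad(v,\tilde v\in\cC).$$
By Lemma \ref{lem:cone}(a), $L$ is bounded below on $\{v'(b)\}\times T_b$, and the part of $T_b$ where $L\leq k$ has diameter $O(1+k)$, uniformly in $b$ and $k\geq0$. Thus $I(b)\lesssim\sum_{k\geq0}e^{-k}(1+k)^{2d}$, and $C_\phi$ is bounded by Lemma \ref{lem:carleson}.

For the converse, iterate Lemma \ref{lem:cone}(b). This gives constants $R_0,R_1$ such that, for every $v\in\cC$, the set
$$B(v')=\{b\in B:\ \|v'(b)-v'\|_\infty\leq R_0\}$$
is nonempty and, for \emph{every} $b\in B(v')$, the part of $T_b$ within distance $R_1$ of $v''$ has volume at least $(\log2)^{2d}$.

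Choose finitely many rational generators of $\cC$. For each face of $\cC$ on which $\Pi$ is not injective, choose two distinct rational points of that face with the same projection. These choices do not involve the weights. If the condition in (a) fails for $A$, one of two things happens.
\begin{itemize}
\item $L(v)<0$ for a chosen generator $v$. Then $I(b)\gtrsim e^{-RL(v)}$ for $R>0$ and $b\in B(Rv')$.
\item $L$ vanishes at the two points $v,\tilde v$ of a chosen pair. For large $R$, the segment $[Rv,R\tilde v]$ contains $\gtrsim R$ points at mutual distance more than $2R_1$. They all have projection $Rv'$, and $L$ vanishes at each of them. Hence $I(b)\gtrsim R$ for $b\in B(Rv')$.
\end{itemize}
In both cases $\cM$ is unbounded, which proves (a).

Each of the finitely many chosen vectors $v'$ is rational, so the sets $B(\log(1/t)v')$, $0<t<1$, form a definable family. Take a definable section $(\eta(t),\delta(t))$. After replacing $t$ by a power of $t$, it is analytic at $0$. Then $\delta_j(t)\simeq t^{m_j}$ for some $m\in\ZZ_+^d$, and we choose $K$ with $\delta_j(t)\leq Kt^{m_j}$ for small $t>0$. The two estimates above give (b). Triples with $m=0$ can be discarded, since $\cM$ is bounded along them.
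\end{proof}

\section{The characterization and its applications}

\subsection{Characterization}

\begin{definition}\label{def:probe}
A \emph{probe} for $\phi$ consists of a germ at $0$ of an analytic curve $\eta$ in $\TT^d$, a multi-index $m\in\ZZ_+^d\setminus\{0\}$, and a real-analytic germ $\Psi(s_1,s_2,u)$ at $0\in\RR^2\times\RR^{2d-1}$, with values in $\CC^d=\RR^{2d}$. Let
$$J=\det\big(s_1\partial_{s_1}\Psi-s_2\partial_{s_2}\Psi,\ \partial_{u_1}\Psi,\dots,\partial_{u_{2d-1}}\Psi\big).$$
We require that, for small $s_1,s_2>0$ and small $u$, the point $\Psi$ lie in $\DD^d$ and
$$\phi_j(\Psi)=\eta_j(s_1s_2)+O\big((s_1s_2)^{m_j}\big),\qquad |J|\simeq s_1^{a_1}s_2^{a_2},\qquad\rho(\Psi)\simeq s_1^{b_1}s_2^{b_2},$$
for all $j$ and some integers $a_i,b_i$. The \emph{indices} of the probe are
$$\kappa_i=a_i+\beta_2b_i-(2+\beta_1)|m|,\qquad i=1,2.$$
\end{definition}

\begin{theorem}\label{thm:main}
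Let $d\geq1$ and $\phi\in\mathcal A_d$. There is a finite family $\mathcal P$ of probes such that, for all $\beta_1,\beta_2>-1$, the following are equivalent:
\begin{enumerate}[(a)]
\item $C_\phi:A^2_{\beta_1}(\DD^d)\to A^2_{\beta_2}(\DD^d)$ is bounded;
\item every probe satisfies $\kappa_1\geq0$, $\kappa_2\geq0$ and $\kappa_1+\kappa_2>0$;
\item every probe of $\mathcal P$ satisfies these inequalities.
\end{enumerate}
The same equivalences hold with ``compact'' in (a) and with the inequalities $\kappa_1>0$, $\kappa_2>0$ in (b) and (c).
\end{theorem}

\begin{proof}
\emph{Step 1: necessity.} Fix a probe and a small $\veps>0$. For small $t>0$, consider the map $(s,u)\mapsto\Psi(s,t/s,u)$ on $(t/\veps,\veps)\times(-\veps,\veps)^{2d-1}$. Its Jacobian $J/s$ does not vanish, so its fibres are discrete. They belong to a definable family, so their cardinality is bounded independently of $t$. The image of the map lies in $\phi^{-1}(S(\eta(t),Ct^m))$ for some constant $C$. The area formula therefore gives
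$$\cM(\eta(t),Ct^m)\gtrsim\int_{t/\veps}^{\veps}s^{\kappa_1}(t/s)^{\kappa_2}\,\frac{ds}s.$$
The integral is $\gtrsim t^{\kappa_1}+t^{\kappa_2}$, and it equals $\log(\veps^2/t)$ if $\kappa_1=\kappa_2=0$. By Lemma \ref{lem:carleson}, (a) implies (b), both for boundedness and for compactness. It is clear that (b) implies (c).

\smallskip
\emph{Step 2: resolution along a curve of boxes.} Fix one of the triples $(\eta,m,K)$ of Proposition \ref{prop:curves}. Near $\oD^d\times\{0\}$, the set
$$U=\{(z,t):\ z\in\DD^d,\ t>0,\ \phi(z)\in S(\eta(t),Kt^m)\}$$
is the set where the real-analytic functions
$$t,\qquad 1-|z_k|^2,\qquad K^2t^{2m_j}|g_j(z)|^2-|f_j(z)-\eta_j(t)g_j(z)|^2$$
are all positive. If one of them vanishes identically, then $\cM(\eta(t),Kt^m)=0$ for small $t$ and we discard the triple. Otherwise, apply Lemma \ref{lem:resolution} to them.

In a chart centred at a point of the compact set $\pi^{-1}(\oD^d\times\{0\})$, we can multiply one coordinate by a unit so that $t\circ\pi=\pm x^p$, where $x^p=\prod_{i=1}^{2d+1}x_i^{p_i}$ and $p\neq0$. Cover this compact set by finitely many small open cubes in such charts. By properness, they cover $\pi^{-1}(\oD^d\times[0,t_0])$ for some $t_0>0$.

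Each of our functions has constant sign on each open orthant of a cube. So $\pi^{-1}(U)$ meets a cube in a union of orthants. Take one of them, and change signs so that it is the positive orthant. There $t=x^p$, and
\begin{equation}\label{eq:gamma}
|\Jac\pi|\,\rho^{\beta_2}\,t^{-1-(2+\beta_1)|m|}\simeq\prod_ix_i^{\gamma_i-1},
\end{equation}
with exponents $\gamma_i$ depending on the weights. If $p_i=0$ then $\gamma_i>0$. Indeed $|\Jac\pi|\rho^{\beta_2}$ is integrable on the orthant, because $\pi$ is injective there and $\beta_2>-1$.

\smallskip
\emph{Step 3: the family $\mathcal P$.} Fix a point $x^0$ of the orthant. We define analytic germs $x(s_1,s_2,u)$ of two kinds. In each of them two coordinates $x_i,x_l$ are specified, and the other $2d-1$ coordinates are those of $x^0$ translated by $u$.
\begin{itemize}
\item For each $i$ with $p_i>0$, pick any $l\neq i$ and put
$$x_l=x_l^0+s_2,\qquad x_i=s_1s_2\prod_{r\neq i}x_r^{-p_r/p_i},\qquad N=p_i.$$
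\item For each pair $i\neq l$ with $p_i,p_l>0$, put
$$x_l=s_2^{p_i},\qquad x_i=s_1^{p_l}\prod_{r\neq i,l}x_r^{-p_r/p_i},\qquad N=p_ip_l.$$
\end{itemize}
In both cases $x$ lies in the orthant for small $s_1,s_2>0$, and $\pi\circ x=(\Psi,t)$ with $t=(s_1s_2)^N$ and $\Psi$ analytic.

The vector fields $s_1\partial_{s_1}-s_2\partial_{s_2}$ and $\partial_{u_r}$ annihilate $t$, whereas $s_2\partial_{s_2}t=Nt$. Hence
$$Nt\,|J|=s_1s_2\,|\Jac(\pi\circ x)|.$$
Moreover $|\Jac x|\simeq s_2$ in the first case and $|\Jac x|\simeq x_ix_l/(s_1s_2)$ in the second. It follows that $|J|$ and $\rho(\Psi)$ are comparable to monomials in $s_1,s_2$. So $\Psi$, the curve $t\mapsto\eta(t^N)$ and the multi-index $Nm$ form a probe. By \eqref{eq:gamma},
$$s_1^{\kappa_1}s_2^{\kappa_2}\simeq|J|\,\rho^{\beta_2}\,t^{-(2+\beta_1)|m|}\simeq s_1s_2\,|\Jac x|\prod_rx_r^{\gamma_r-1}.$$
Thus $(\kappa_1,\kappa_2)=(\gamma_i,\gamma_i+1)$ in the first case, and $(\kappa_1,\kappa_2)=(p_l\gamma_i,p_i\gamma_l)$ in the second.

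Let $\mathcal P$ consist of these probes, for all triples, cubes and orthants. It is finite and does not depend on the weights.

\smallskip
\emph{Step 4: sufficiency.} Assume (c), and consider one orthant. By Steps 2 and 3, all the $\gamma_i$ are nonnegative and at most one is zero, in which case the corresponding $p_i$ is positive. So there is $i$ with $p_i>0$ such that $\gamma_r>0$ for all $r\neq i$. For fixed values of the other coordinates, the measure $dx_i/x_i$ of $\{T<x^p<2T\}$ is at most $\log2$. Integrating first in $x_i$, we see that
$$\int_{\{T<x^p<2T\}}\prod_rx_r^{\gamma_r-1}\,dx$$
is bounded independently of $T$. Summing over the orthants and using \eqref{eq:gamma}, we get
$$\int_T^{2T}\cM(\eta(t),Kt^m)\,\frac{dt}t\lesssim1\qquad(0<T<t_0/2).$$
Hence $\cM(\eta(t),Kt^m)$ does not tend to infinity for any of the triples, and $C_\phi$ is bounded by Proposition \ref{prop:curves}(b).

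Finally, suppose that all the indices of the probes of $\mathcal P$ are positive. Since $\mathcal P$ is finite, they remain positive when $\beta_1$ is replaced by $\beta_1+\veps$ for some $\veps>0$. Then $C_\phi$ factors through the inclusion $A^2_{\beta_1}\subset A^2_{\beta_1+\veps}$. This inclusion is diagonal on the monomials $z^\alpha$, with singular values $\simeq\prod_k(1+\alpha_k)^{-\veps/2}$, so it is compact.
\end{proof}

\subsection{Applications}
Let $\Omega(\phi)$ be the set of $(\beta_1,\beta_2)\in(-1,\infty)^2$ such that $C_\phi$ is bounded from $A^2_{\beta_1}(\DD^d)$ into $A^2_{\beta_2}(\DD^d)$. The \emph{critical weight} of $\phi$ is $\beta(\phi)=\inf\{\beta:\ (\beta,\beta)\in\Omega(\phi)\}$.

\begin{corollary}\label{cor:polygon}
Let $\phi\in\mathcal A_d$.
\begin{enumerate}[(a)]
\item $\Omega(\phi)$ is defined by finitely many linear inequalities, strict or not, with integer coefficients.
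\item $C_\phi:A^2_{\beta_1}\to A^2_{\beta_2}$ is compact if and only if $(\beta_1+\veps,\beta_2)\in\Omega(\phi)$ for some $\veps>0$. It then belongs to a Schatten class of finite exponent.
\item $\beta(\phi)$ is rational or infinite, and $C_\phi$ is bounded on $A^2_{\beta'}$ for every $\beta'>\beta(\phi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) restates Theorem \ref{thm:main}, and (b) follows from the last paragraph of its proof. Rationality in (c) follows from (a).

It remains to see that boundedness on $A^2_\beta$ implies boundedness on $A^2_{\beta'}$ for $\beta'>\beta$. For $\cC^1$ symbols this is \cite[Theorem 3.2]{BD}. In general, applying $C_\phi^*$ to reproducing kernels gives $\rho(z)\lesssim\rho(\phi(z))$. So $\rho\lesssim\delta_1\cdots\delta_d$ on $\phi^{-1}(S(\eta,\delta))$, and Lemma \ref{lem:carleson} applies.
\end{proof}

Let $\mathcal R_{d,D}$ be the set of coefficient vectors $c$ of polynomials $f_1,g_1,\dots,f_d,g_d$ of degree at most $D$, with coefficients of modulus at most $1$, such that $|f_j|<|g_j|$ on $\DD^d$. It is semialgebraic, and the maps $\phi_c=(f_j/g_j)_j$ are all the rational self-maps of degree at most $D$.

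\begin{theorem}\label{thm:algorithm}
The set $\mathcal R_{d,D}$ has a finite partition into semialgebraic sets on each of which $\Omega(\phi_c)$ is constant. There is an algorithm which computes the partition and the polygons from $d$ and $D$. In particular, boundedness and compactness are decidable for rational symbols with algebraic coefficients and rational weights.
\end{theorem}

\begin{proof}
Add $c$ to the variables of \eqref{eq:X}, in first position, and apply the semialgebraic version of Lemma \ref{lem:cells}. When $c$ is fixed, each cell has a section which is either empty or a monomial cell. The exponents of this section are obtained by deleting the variables $y_i$ which depend only on $c$. Its cone and its forms $L_0,L_1,L_2$ therefore do not depend on $c$. By Proposition \ref{prop:curves}(a), $\Omega(\phi_c)$ depends only on which sections are nonempty. This gives the partition.

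The condition of Proposition \ref{prop:curves}(a) says that $L_A\geq0$ at the generators of $\cC_A$, and that $L_A>0$ at the sum of the generators of each face on which $\Pi$ is not injective. These inequalities can be computed from the exponents.

It remains to find the cells. Given formulas for the data, rational exponents and rational constants of comparison, the conclusion of Lemma \ref{lem:cells} is a first-order statement over the real field. Our set is defined over $\QQ$. By the Tarski--Seidenberg principle, there is thus a solution whose parameters are real algebraic numbers. Enumerate all such candidates and test each with Tarski's decision procedure. This search terminates.
\end{proof}

\section{Taylor series are not enough}\label{sec:taylor}

\begin{theorem}\label{thm:smooth}
Assume either that $d\geq6$ and $-1\leq\beta<d-3$, or that $d\geq4$ and $\beta\in\{-1,0\}$. There exist holomorphic self-maps $\phi,\psi$ of $\DD^d$, of class $\cC^\infty$ on $\oD^d$, such that
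\begin{itemize}
\item they have the same contact set, on which their values and all their derivatives agree;
\item $C_\phi$ is bounded on $A^2_\beta(\DD^d)$ and $C_\psi$ is not.
\end{itemize}
\end{theorem}

For $\beta\geq d-3$, the criterion of \cite[Theorem 1.1]{Do} does not depend on $\beta$ and involves only the first-order jets on the contact set. So for $d\geq6$ the range in Theorem \ref{thm:smooth} is exact. The next result shows that the criteria of Theorem \ref{thm:algorithm} must involve more and more derivatives as the degree grows.

\begin{theorem}\label{thm:poly}
Let $d\geq6$ and $-1<\beta<d-3$.
\begin{enumerate}[(a)]
\item For every $r$, there are polynomial self-maps $\phi,\psi$ with the same contact set and the same jets of order $r$ on it, such that $C_\phi$ is bounded on $A^2_\beta(\DD^d)$ and $C_\psi$ is not.
\item If $\beta$ is rational, there is a polynomial self-map $\phi$ such that $C_\phi$ is bounded on $A^2_{\beta'}(\DD^d)$ if and only if $\beta'\geq\beta$.
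\end{enumerate}
\end{theorem}

By Corollary \ref{cor:polygon} and \cite{Do}, a finite critical weight of a polynomial symbol lies in $\QQ\cap[-1,d-3]$. The endpoints are attained by the identity and by the example of \cite[Corollary 6]{Ko}. So for $d\geq6$ all these values occur.

\subsection{A class of symbols}
Let $2\leq q<p\leq d$, and let $\varphi_0,\varphi_1:\DD^p\to\DD$ be holomorphic and $\cC^1$ on $\oD^p$. Assume that they have modulus $1$ on the same subset $Z$ of $\TT^p$, and that none of their first partial derivatives vanishes at any point of $Z$. Consider the self-map of $\DD^d$
\begin{equation}\label{eq:symbol}
\phi=(\varphi_0,\varphi_1,\dots,\varphi_1,0,\dots,0),
\end{equation}
which has $q$ nonzero components and depends on $z_1,\dots,z_p$. Put
$$\lambda=q-1-(p-q)(1+\beta),\qquad\mu(\eta,\delta_0,\delta_1)=\sigma_p\{|\varphi_0-\eta_0|<\delta_0,\ |\varphi_1-\eta_1|<\delta_1\},$$
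for $\eta\in\TT^2$. We write $\delta_-$ and $\delta_+$ for the smallest and the largest of the radii under consideration.

\begin{lemma}\label{lem:torus}
\begin{enumerate}[(a)]
\item The contact set of $\phi$ is $Z\times\oD^{d-p}$.
\item If $\beta>-1$, $0<\lambda\leq1$ and $\mu\lesssim\delta_-\delta_+^\lambda$, then $C_\phi$ is bounded on $A^2_\beta(\DD^d)$.
\item If $\beta\geq-1$ and $C_\phi$ is bounded on $A^2_\beta(\DD^d)$, then $\mu(\eta,\delta,\delta)\lesssim\delta^{1+\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|\varphi_a(z)|=1$ and $|z_k|<1$. By the maximum principle, $\varphi_a$ is constant on the closed face of $\oD^p$ through $z$. This gives a point of $Z$ where $\partial_k\varphi_a=0$, which is excluded. So (a) holds.

By the Julia--Carath\'eodory theorem, the radial derivatives $\partial|\varphi_a|/\partial|z_k|$ are positive on $Z$, hence near $Z$. With (a), this gives $1-|z_k|\lesssim1-|\varphi_a(z)|$ on $\oD^p$ for $k\leq p$. Consider a box with nonempty preimage. Then $\delta_j>1$ for $j>q$, and we let $\delta_\pm$ refer to $\delta_1,\dots,\delta_q$. On the preimage, $1-|z_k|\lesssim\delta_-$ for $k\leq p$. So the radial projection of $z$ on $\TT^p$ satisfies the inequalities defining the preimage, up to a constant factor. The $V_\beta$-measure of the preimage is thus
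$$\lesssim\delta_-^{p(1+\beta)+1}\delta_+^\lambda=\delta_-^{q(2+\beta)-\lambda}\delta_+^\lambda\leq\delta_-^{(q-1)(2+\beta)}\delta_+^{2+\beta}\leq\prod_{j\leq q}\delta_j^{2+\beta}.$$
This proves (b). For (c), thicken the set defining $\mu(\eta,\delta,\delta)$ radially by $\delta$. Its image lies in a box whose first $q$ radii are $O(\delta)$. Hence $\delta^{p(1+\beta)}\mu(\eta,\delta,\delta)\lesssim\delta^{q(2+\beta)}$.
\end{proof}

In what follows $w=z_1\cdots z_p$ and $z_k=e^{i\theta_k}$ on the torus. We use the function
$$F(z)=\exp\big(-(1-z)^{-1/2}\big).$$
It is smooth on $\oD$ and flat at $1$. It satisfies $\exp(-|1-z|^{-1/2})\leq|F|\leq1$, and it is positive on a sequence of points of $\TT$ tending to $1$. Recall that an outer function whose boundary modulus is smooth and positive is smooth on $\oD$.

\subsection{The case $d\geq6$, $\beta>-1$}
Choose $(p,q)$ from the following table, where $j$ is an integer with $1\leq j\leq d-4$.
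$$\begin{array}{c|cccccc}
\beta&(-1,-\frac23)&[-\frac23,-\frac12)&[-\frac12,0)&[0,\frac14)&[\frac14,1)&[j,j+1)\\[2pt]\hline
(p,q)&(5,2)&(4,2)&(5,3)&(6,4)&(4,3)&(j+4,j+3)\\
\lambda&-2-3\beta&-1-2\beta&-2\beta&1-2\beta&1-\beta&j+1-\beta
\end{array}$$
With $n=p-1\geq3$, we always have $0<\lambda\leq\min(1,n/4)$. Let $k=\lfloor1/\lambda\rfloor+1\geq2$. Since $1/(k-1)\leq3/(2k)$ for $k\geq3$, we get
\begin{equation}\label{eq:k}
\frac1k<\lambda\leq\min\Big(1,\frac n{2k}\Big).
\end{equation}
Let $l=2k-2$ and $Q=\sum_{i=2}^p(2-z_i-1/z_i)$, so that $Q=\sum_{i\geq2}|z_i-1|^2$ on the torus. Define
$$\varphi_a=w^N\Phi(w)\big(1-cH^l+iac^2H^k\big),\qquad H=Q-E(w),\qquad a=0,1.$$
We use two choices of $E$ and $\Phi$, depending on positive integers $M_1,M_2$.
\begin{itemize}
\item[(S)] $E=0$ or $E=F$. The function $\Phi$ is outer, with $|\Phi|=\exp(-(\Imm F)^2-|F|^{2M_2})$ on $\TT$. We put $\gamma=1/(2M_2)$.
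\item[(P)] $E=0$ or $E=(2-w-1/w)^{M_1}$, and $\Phi=1-c(2-w-1/w)^{M_2}$. We put $\gamma=M_1/M_2$.
\end{itemize}
The constant $c>0$ is small. The integer $N$ is large enough to clear all denominators and to ensure $N>2\sup_\TT|\Phi'/\Phi|$. We use the same $c$ and $N$ for both values of $E$. The $\varphi_a$ are then holomorphic on $\DD^p$ and smooth on $\oD^p$, and they are polynomials in case (P).

\smallskip
\noindent\textbf{Fact 1.} \emph{The $\varphi_a$ satisfy the assumptions of Lemma \ref{lem:torus} with $Z=\{e\}$, and $|\varphi_a|^2\leq|\Phi(w)|$ on $\TT^p$.}

\begin{proof}
On $\TT^p$ write $H=X+iY$. Then $H$ is bounded and $|Y|\leq1$. Since $l\geq2$ is even,
$$\Ree H^l\geq\tfrac12X^l-CY^2,\qquad|H|^l\lesssim X^l+Y^2,\qquad|\Imm H^k|\lesssim|H|^{k-1}|Y|\leq|H|^l+Y^2.$$
Also $|H|^{2k}+|H|^{2l}\lesssim|H|^l$. For small $c$ it follows that
$$|1-cH^l+iac^2H^k|^2\leq1-\tfrac c2X^l+Y^2\leq\exp(Y^2-\tfrac c2X^l).$$
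In all cases $|\Phi|e^{Y^2}\leq1$, so $|\varphi_a|^2\leq|\Phi|\exp(-\frac c2X^l)$. The right side equals $1$ only if $w=1$ and $Q=0$, that is, at $e$. At this point $|\varphi_a|=1$, and each first partial derivative equals $N\Phi(1)+\Phi'(1)\neq0$.
\end{proof}

Put $\nu=\frac1k+(\frac n2-1)\gamma$.

\smallskip
\noindent\textbf{Fact 2.} \emph{If $E=0$, then $\mu\lesssim\delta_-\delta_+^\lambda$. The same holds in case \textup{(P)} with $E\neq0$, provided $\nu\geq\lambda$.}

\begin{proof}
We may assume that $\delta_-$ is small, so that only a small neighbourhood of $e$ matters. In the cases considered, $H$ is real on the torus. Let $\omega=\arg w$ and $y=H^k/(1-cH^l)$. Then
$$\varphi_1/\varphi_0=1+ic^2y,\qquad\arg\varphi_a=N\omega+\arg\Phi(e^{i\omega})+a\arctan(c^2y).$$
On the set defining $\mu$, the number $y$ therefore lies in an interval of length $O(\delta_+)$. For each $y$, the number $\omega$ lies in a set of measure $O(\delta_-)$.

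In the coordinates $\omega$ and $x_i=2\sin(\theta_i/2)$, $2\leq i\leq p$, we have $Q=|x|^2$. The image of $dx$ under $Q$ is a multiple of $Q^{n/2-1}dQ$. Moreover $Q=E+H$ and $|dy/dH|\simeq|H|^{k-1}$. So the image of $\sigma_p$ under $(\omega,y)$ has density
$$\lesssim|y|^{1/k-1}\big(E+|y|^{1/k}\big)^{n/2-1}\lesssim|y|^{1/k-1}E^{n/2-1}+|y|^{n/(2k)-1}.$$
In case (P), Fact 1 gives $|1-w|^{2M_2}\lesssim\delta_+$ on our set, so $E\lesssim\delta_+^\gamma$. Integrating in $\omega$ and then in $y$, we obtain
$$\mu\lesssim\delta_-\big(\delta_+^\nu+\delta_+^{\min(1,n/(2k))}\big),$$
where the first term is absent if $E=0$. We conclude by \eqref{eq:k}.
\end{proof}

\noindent\textbf{Fact 3.} \emph{If $E\neq0$, there are arbitrarily small $\delta$ such that $\sup_\eta\mu(\eta,\delta,\delta)\gtrsim\delta^{1+\nu}$.}

\begin{proof}
Let $w_0\in\TT$ tend to $1$ through points where $\veps=E(w_0)$ is positive. Put $\delta=1-|\Phi(w_0)|$. In both cases $\veps\simeq\delta^\gamma$. The points of $\TT^p$ with $|w-w_0|<\delta$ and $\veps<Q<\veps+\delta^{1/k}$ form a set of measure $\gtrsim\delta^{1+1/k}\veps^{n/2-1}\simeq\delta^{1+\nu}$. On it $|H|\lesssim\delta^{1/k}$. Since $l\geq k$, both $\varphi_0$ and $\varphi_1$ are within $O(\delta)$ of the unimodular number $w_0^N\Phi(w_0)/|\Phi(w_0)|$ there.
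\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}, and of Theorem \ref{thm:smooth} for $d\geq6$, $\beta>-1$]
By \eqref{eq:k}, we have $\nu<\lambda$ when $M_2$ is large enough. Let $\phi$ and $\psi$ be the symbols \eqref{eq:symbol} obtained with $E=0$ and with $E\neq0$. By Lemma \ref{lem:torus} and the three facts, they have the same contact set, $C_\phi$ is bounded on $A^2_\beta$, and $C_\psi$ is not. Near the contact set, $\phi-\psi$ is the product of $E(w)$ and a smooth map. It is therefore flat on the contact set in case (S), and it vanishes there to order $2M_1$ in case (P). Taking $M_1>r$ gives Theorem \ref{thm:poly}(a).

If $\beta$ is rational, use (P) with $E\neq0$, and choose $M_1/M_2$ so that $\nu=\lambda$. The operator is bounded on $A^2_\beta$ by Fact 2, hence for all larger weights. For smaller weights the exponent $\lambda$ exceeds $\nu$, so it is unbounded by Fact 3.
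\end{proof}

\subsection{The Hardy space and the unweighted Bergman space}\label{sec:classical}
We now prove Theorem \ref{thm:smooth} for $d\geq4$ and $\beta\in\{-1,0\}$. Take $p=4$, with $q=2$ if $\beta=-1$ and $q=3$ if $\beta=0$. In both cases $\lambda=1$. Let $G$ and $H$ be the Laurent polynomials given on the torus by
$$G=|z_2-1|^4+|z_3-1|^4,\qquad H=\sin\theta_2\sin\theta_3,$$
and set
\begin{equation}\label{eq:saddle}
\varphi_a=w^N\Phi(z_4)\big(1-cG+iac^2H\big),\qquad a=0,1.
\end{equation}
Since $H^2\leq G$, we have $|1-cG+iac^2H|^2\leq1-cG$ on the torus for small $c$.

Let $\chi:\RR\to[0,1]$ be smooth and $2\pi$-periodic, equal to $0$ on $[-\pi/6,\pi/6]$ and to $1$ on $[\pi/3,5\pi/3]$. On $\TT$, put
$$h_\psi=3|F|\,\chi(\arg F)+\exp(-|1-z|^{-2}),\qquad h_\phi=h_\psi+\Ree F.$$
These functions are smooth and vanish at $1$. Elsewhere $h_\psi>0$ and
\begin{equation}\label{eq:hphi}
h_\phi\geq\tfrac12|F|\geq\tfrac12\exp(-|1-z|^{-1/2}).
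\end{equation}
Let $\Phi_\psi$ be an outer function with modulus $e^{-h_\psi}$, and let $\Phi_\phi=\Phi_\psi e^{-F}$, which has modulus $e^{-h_\phi}$. Define $\phi$ and $\psi$ by \eqref{eq:symbol} and \eqref{eq:saddle}, with these two choices of $\Phi$. For large $N$, Lemma \ref{lem:torus} applies with $Z=\TT\times\{(1,1,1)\}$. As $F$ is flat at $1$, the two symbols have the same Taylor series on the contact set.

\smallskip
\emph{$C_\psi$ is unbounded.} For small $\theta>0$, the derivative of $\arg F(e^{i\theta})$ is comparable to $\theta^{-3/2}$. So $\chi(\arg F)$ vanishes on a fixed proportion of $(r/2,r)$ for all small $r$. Hence $\sigma_1\{h_\psi<\delta\}\gtrsim(\log1/\delta)^{-1/2}$. The set $\{G<\delta,\ |H|<\delta\}\subset\TT^2$ has measure $\gtrsim\delta\log(1/\delta)$. For $z_2,z_3,z_4$ in these sets, choose $z_1$ with $|\arg(w^N\Phi_\psi(z_4))|<\delta$. Then $\varphi_a=1+O(\delta)$. Thus $\mu(e,C\delta,C\delta)\gtrsim\delta^2(\log1/\delta)^{1/2}$, and Lemma \ref{lem:torus}(c) applies.

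\smallskip
\emph{$C_\phi$ is bounded.} For small $c$, the function $y=H/(1-cG)$ is a Morse function on $\TT^2$, because $H$ is one. The preimage under $y$ of an interval of length $\delta$ therefore has measure $\lesssim\delta\log(2+1/\delta)$. Moreover $\varphi_1/\varphi_0=1+ic^2y$, and $\varphi_a$ is a constant multiple of $z_1^N$ when the other variables are fixed. Hence, for fixed $z_4$ and all $\eta\in\TT^2$,
\begin{equation}\label{eq:morse}
\sigma_3\Big\{(z_1,z_2,z_3):\ \Big|\frac{\varphi_a}{|\varphi_a|}-\eta_a\Big|<\delta_a,\ a=0,1\Big\}\lesssim\delta_-\delta_+\log(2+1/\delta_+).
\end{equation}
On the set defining $\mu$ we also have $1-e^{-h_\phi(z_4)}<\delta_+$. By \eqref{eq:hphi}, this confines $z_4$ to a set of measure $\lesssim(\log(2+1/\delta_+))^{-2}$. So $\mu\lesssim\delta_-\delta_+$, and Lemma \ref{lem:torus}(b) settles the case $\beta=0$.

For $\beta=-1$, let $f$ be a polynomial and $g(w_0,w_1)=f(w_0,w_1,0,\dots,0)$. The nontangential maximal function
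$$g^*(\eta)=\sup\{|g(w_0,w_1)|:\ |w_a-\eta_a|\leq2(1-|w_a|),\ a=0,1\}$$
satisfies $\|g^*\|_{L^2(\TT^2)}\lesssim\|f\|_{H^2}$, by the Hardy--Littlewood theorem in each variable. Fix $z_4\neq1$ and let $\delta=1-e^{-h_\phi(z_4)}$, so that $\delta\leq1-|\varphi_a|$. Then $|g(\varphi_0,\varphi_1)|\leq g^*(\eta)$ whenever $\eta_a$ is within $\delta$ of $\varphi_a/|\varphi_a|$ for $a=0,1$. Average the square of this inequality over these $\eta$, and use Fubini's theorem, \eqref{eq:morse} and \eqref{eq:hphi}. This gives
$$\int_{\TT^3}|g(\varphi_0,\varphi_1)|^2\,d\sigma_3\lesssim\log(2+1/\delta)\,\|f\|_{H^2}^2\lesssim|1-z_4|^{-1/2}\|f\|_{H^2}^2.$$
The right side is integrable in $z_4$, so $C_\phi$ is bounded on $H^2(\DD^d)$. This completes the proof of Theorem \ref{thm:smooth}.\qed

\smallskip
The table above uses $p=6$ only once. So for $d=5$ the conclusion of Theorem \ref{thm:smooth} holds for all $\beta\in[-1,2)$ outside $(0,1/4)$.

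\begin{question}
For which $\beta\in(0,1/4)$ do the Taylor series of a smooth symbol on its contact set determine boundedness on $A^2_\beta(\DD^5)$?
\end{question}

\section{Examples}

In the first two examples $t=s_1s_2$ and the curve $\eta$ is constant, equal to $e$.

\begin{example}
For $\phi(z)=(z_1z_2,z_1z_2)$, take $m=(1,1)$ and
$$\Psi=\big(e^{-t(1+u_1)+is_2},\ e^{-t(1+u_2)+i(tu_3-s_2)}\big).$$
Then $|J|\simeq t^3s_2$ and $\rho(\Psi)\simeq t^2$, so $\kappa_1=2(\beta_2-\beta_1)-1$ and $\kappa_2=\kappa_1+1$. This probe gives the condition $\beta_2\geq\beta_1+\frac12$, which is known to be sharp \cite{KL}.
\end{example}

\begin{example}
The excluded value $(\kappa_1,\kappa_2)=(0,0)$ detects logarithmic failures. Consider the polynomial self-map $\phi=(\varphi_0,\varphi_1,\varphi_1,0)$ of $\DD^4$ given by \eqref{eq:saddle} with $\Phi=1$. Take $m=(4,4,4,0)$ and $\Psi_k=\exp(-t^4(1+u_{k+3})+i\theta_k)$, where
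$$\theta_2=s_1^3s_2(1+u_1),\qquad\theta_3=s_1s_2^3,\qquad\theta_4=u_2,\qquad\theta_1+\theta_2+\theta_3+\theta_4=t^4u_3.$$
Then $\varphi_a(\Psi)=1+O(t^4)$, $|J|\simeq t^{24}$ and $\rho(\Psi)\simeq t^{16}$. Hence $\kappa_1=\kappa_2=16\beta_2-12\beta_1$, and $C_\phi$ is unbounded on $A^2(\DD^4)$.
\end{example}

\begin{example}\label{ex:lct}
Let $d\geq3$, and let $G$ be a nonconstant trigonometric polynomial in $z_2,\dots,z_d$ which vanishes somewhere and satisfies $0\leq G\leq1/2$. For large $N$, the function $\varphi=(z_1\cdots z_d)^N(1-G)$ is a polynomial. Put $\phi=(\varphi,\dots,\varphi,0)$.

Since the nonzero components coincide, only the smallest radius of a box matters. The proof of Lemma \ref{lem:torus} then shows that, for $\beta>-1$, $C_\phi$ is bounded on $A^2_\beta(\DD^d)$ if and only if
$$\sigma_{d-1}\{G<\delta\}\lesssim\delta^{d-3-\beta}.$$
Thus $\beta(\phi)=\max(-1,d-3-\tau)$, where $\tau$ is the real log canonical threshold of $G$ on the torus. One may take $G=cP(\sin\theta_2,\dots,\sin\theta_d)^2$ for any nonzero real polynomial $P$ vanishing at the origin. So every criterion valid for all polynomial symbols must compute these thresholds.
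\end{example}

\end{document}
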